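\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Ger}{Ger}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

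\title[Higher Heisenberg groups and algebraic cycles]{Higher Heisenberg groups, finite covers, and algebraic cycles of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aldrovandi and Ramachandran realized the cup product of two torsors by a Heisenberg gerbe, and identified the gerbe of a codimension two cycle with a Heisenberg gerbe when the cycle is an intersection of divisors. We extend these results to all degrees and codimensions, and then remove the hypothesis on the cycle. Let $X$ be smooth and quasi-projective over an infinite field in which $(n-1)!$ is invertible. We prove that every cycle of codimension $n$ on $X$ is equal to the pushforward of an intersection of $n$ divisors from a smooth finite cover, of degree bounded in terms of $\dim X$ alone. Its gerbe is therefore a Heisenberg gerbe for a commutative group scheme of bounded dimension. Any such degree bound must grow at least linearly with $\dim X$.
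\end{abstract}
\maketitle

\tableofcontents

\begin{flushright}
\itshape Sa barbe \'etait d'argent comme un ruisseau d'avril.\\
Sa gerbe n'\'etait point avare ni haineuse;\\
\normalfont --Victor Hugo, \textit{Booz endormi}
\end{flushright}

\section{Introduction}

The purpose of this paper is to describe the gerbe of an arbitrary algebraic cycle by means of Heisenberg groups.

Aldrovandi and Ramachandran \cite[Theorems 1.4--1.6]{AR16} attach to abelian sheaves $A,B$ a central extension $H_{A,B}$ of $A\times B$ by $A\otimes B$. They show that the local liftings to $H_{A,B}$ of a pair of torsors $(P,Q)$ form a gerbe $\cG_{P,Q}$ of class $[P]\cup[Q]$. They also attach a $\cK_2$-gerbe $\cC_\alpha$ to each codimension two cycle $\alpha$ on a smooth proper variety, and show that $\cC_\alpha$ is a Heisenberg gerbe when $\alpha$ is an intersection of two divisors. This leaves three questions, of which the first two are raised in their paper.

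\begin{enumerate}
\item Torsors and gerbes are the cases $n=1,2$ of \emph{gerbes of degree $n$} with band $A$. These form a space $\Ger^n(A)$ with $\pi_i=H^{n-i}(A)$; see \S\ref{sec:gerbes}.
\begin{question}\label{Q1}
Is the cup product in every bidegree realized by a Heisenberg group?
\end{question}
\item The Bloch--Quillen formula identifies $CH^n(X)$ with $\pi_0\Ger^n_X(\cK_n)$.
\begin{question}\label{Q2}
Does the resulting product of gerbes categorify the whole Chow ring, compatibly with the intersection of actual cycles?
\end{question}
\item In general the Chow ring is far from being generated by divisors, so the torus $\bbG_m$ reaches few gerbes.
\begin{question}\label{Q3}
Is the gerbe of every cycle a Heisenberg gerbe for some other commutative group? How large must that group be?
\end{question}
\end{enumerate}

\subsection*{Main results}

The first two theorems answer Questions \ref{Q1} and \ref{Q2}.

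\begin{theorem}\label{thm:heis}
Let $A,B$ be abelian sheaves on a site and let $p,q\ge1$.
\begin{enumerate}
\item There is a functorial central extension of simplicial sheaves of groups
\[
0\to K(A\otimes B,p+q-2)\to H^{p,q}_{A,B}\to K(A,p-1)\times K(B,q-1)\to0,
\]
with $H^{1,1}_{A,B}=H_{A,B}$.
\item For $P\in\Ger^p(A)$ and $Q\in\Ger^q(B)$, the liftings of $(P,Q)$ to an $H^{p,q}_{A,B}$-torsor form a gerbe $\cG_{P,Q}\in\Ger^{p+q}(A\otimes B)$ of class $[P]\cup[Q]$.
\item The operation $(P,Q)\mapsto\cG_{P,Q}$ is functorial in the sheaves and in the site. It is coherently biadditive, associative and graded commutative. On a topological space, trivializations of $P$ over $U$ and of $Q$ over $V$ determine one of $\cG_{P,Q}$ over $U\cup V$.
\end{enumerate}
\end{theorem}

We write $\cG_{P_1,\dots,P_k}$ for the iterated product and call it the \emph{Heisenberg gerbe}. If the bands are K-theory sheaves, we push it forward along their multiplication without changing notation.

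\begin{theorem}\label{thm:cycles}
Let $X$ be a smooth variety over a field.
\begin{enumerate}
\item Each $\alpha\in Z^n(X)$ determines, additively, a gerbe $\cC_\alpha\in\Ger^n_X(\cK_n)$ trivialized outside $|\alpha|$. This induces an isomorphism $CH^n(X)\cong\pi_0\Ger^n_X(\cK_n)$.
\item If the cycles $\alpha_1,\dots,\alpha_k$ meet properly, there is an equivalence
\[
\cC_{\alpha_1\cdots\alpha_k}\simeq\cG_{\cC_{\alpha_1},\dots,\cC_{\alpha_k}}
\]
respecting the trivializations outside $\bigcap|\alpha_i|$. The space of such equivalences is contractible.
\item The spaces $\Ger^n_X(\cK_n)$, with the Heisenberg product, form a graded $E_\infty$-ring whose $\pi_0$ is the Chow ring.
\end{enumerate}
\end{theorem}

These two statements follow from standard homotopical algebra and the work of Quillen, Grayson and Gillet, once the groups $H^{p,q}_{A,B}$ are written down. The main result of the paper is the answer to Question \ref{Q3}.

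By a \emph{cover} of $X$ we mean a finite flat morphism $f\colon Y\to X$ with $Y$ smooth, not necessarily connected. The sheaf $T_Y=f_*\bbG_m$ is represented by a smooth affine commutative group scheme over $X$, of relative dimension $\deg f$. It carries the pairing
\[
\mu_Y\colon T_Y^{\otimes n}\too\cK_n,\qquad u_1\otimes\dots\otimes u_n\longmapsto N_{Y/X}\{u_1,\dots,u_n\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a smooth quasi-projective variety of dimension $m$ over a field $F$. Let $2\le n\le m$, with $(n-1)!$ invertible in $F$, and let $\alpha\in Z^n(X)$.
\begin{enumerate}
\item There are a cover $f\colon Y\to X$ and divisors $D_1,\dots,D_n$ on $Y$, meeting properly, with
\[
\alpha=f_*(D_1\cdots D_n)\qquad\text{as cycles.}
\]
\item If $F$ is infinite, one can take $\deg f\le 3\,m^{2m(m+3)(n-1)}$.
\item These data determine an equivalence $\cC_\alpha\simeq\mu_{Y*}\cG_{P_1,\dots,P_n}$, where $P_i$ is the $T_Y$-torsor $f_*\cO_{D_i}$.
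\end{enumerate}
In particular, every gerbe of degree $n$ with band $\cK_n$ on $X$ is a Heisenberg gerbe of $n$ torsors.
\end{theorem}

The bound in (2) is independent of the cycle, of the field, and of the geometry of $X$. For $n=2$ there is no condition on the characteristic. Thus every $\cK_2$-gerbe is the gerbe of liftings of a $T_Y\times T_Y$-torsor, exactly as in the construction of \cite{AR16}.

One might hope for a bound depending only on $n$. There is none, even if singular covers are allowed.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, let $\ell$ be an odd prime not dividing $n-1$, and let $m\ge 2n+2\ell-1$. There are a smooth complex projective variety $X$ of dimension $m$ and a class $\alpha\in CH^n(X)$ with the following property. If $f\colon Y\to X$ is any finite flat morphism and $\alpha=f_*(c_1(L_1)\cdots c_1(L_n)\cap[Y])$ for line bundles $L_i$ on $Y$, then $\deg f\ge\ell$.
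\end{theorem}

By the prime number theorem, for fixed $n$ the best bound in Theorem \ref{thm:main}(2) is thus at least $(\frac12-o(1))m$. We do not determine its order of growth. For cycle classes on complex projective surfaces the best bound is exactly two (\S\ref{sec:surfaces}). We also do not know whether Theorem \ref{thm:main} extends to proper varieties which are not projective. The excluded characteristics are discussed in Remark \ref{rem:char}.

After the preliminaries of \S\ref{sec:prel}, we prove Theorem \ref{thm:heis} in \S\ref{sec:heis}. Section \ref{sec:ex} compares our results with earlier ones and proves Theorem \ref{thm:lower}. Theorem \ref{thm:cycles} is proved in \S\ref{sec:cycles} and Theorem \ref{thm:main} in \S\ref{sec:covers}.

\subsection*{Dictionary for cycles of codimension $n$}
Over an infinite field, Theorem \ref{thm:main} gives the following commutative square, in which $Y$ runs over the covers satisfying the bound.
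\[
\begin{tikzcd}
\{(Y;D_1,\dots,D_n)\}\arrow[r,two heads,"f_*"]\arrow[d] & Z^n(X)\arrow[d,"\alpha\mapsto\cC_\alpha"]\\
\{(Y;\ n\text{ torsors under }T_Y)\}\arrow[r,"\mu_{Y*}\cG"] & \Ger^n_X(\cK_n).
\end{tikzcd}
\]
The top arrow is surjective, and the bottom and right arrows are essentially surjective. For $n=1$ and $Y=X$, this is the classical passage from Weil divisors to Cartier divisors and line bundles.

\subsection*{Notations and conventions}
A variety is an integral separated scheme of finite type over $F$. Sheaves on schemes are Zariski sheaves, and $\cK_n$ is the sheaf of Quillen K-groups. For a divisor $D$ on a smooth scheme, $\cO_D$ is its $\bbG_m$-torsor, with the canonical trivialization outside the support $|D|$. Cycles \emph{meet properly} if, for every subfamily, the intersection of the supports has codimension at least the sum of their codimensions.

\section{Preliminaries}\label{sec:prel}

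\subsection{Gerbes of higher degree}\label{sec:gerbes}
We work with simplicial sheaves up to local weak equivalence \cite{Jardine}. Let $K(A,n)$ be the simplicial abelian sheaf whose $r$-simplices are the normalized $A$-valued $n$-cocycles on $\Delta^r$. Under the Dold--Kan correspondence it is the complex $A[n]$. We define $\Ger^n(A)$ as the derived space of global sections of $K(A,n)$, so that $\pi_i\Ger^n(A)=H^{n-i}(A)$.

We identify a section with the stack obtained by pulling back $*\to K(A,n)$ along it. For $n=1$ this is an $A$-torsor, and for $n=2$ a gerbe with band $A$; see \cite[\S7.2.2]{Lurie} for general $n$. Similarly, a torsor under a simplicial sheaf of groups $G$ is a derived section of $BG$, the diagonal of the degreewise nerve. A gerbe of degree $p$ is thus a torsor under $K(A,p-1)$.

On a topological space $X$ with a closed subset $Z$, a gerbe trivialized outside $Z$ is a pointed map $X/(X-Z)\to K(A,n)$. The space of these has homotopy groups
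\begin{equation}\label{eq:support}
\pi_i=H^{n-i}_Z(X,A).
\end{equation}

\subsection{Pairings}
\begin{lemma}\label{lem:pairing}
Let $p_1,\dots,p_k\ge1$ have sum $n$. The space of pointed maps
\[
K(A_1,p_1)\wedge\dots\wedge K(A_k,p_k)\too K(C,n)
\]
is equivalent to the discrete set $\Hom(A_1\otimes\dots\otimes A_k,C)$.
\end{lemma}
\begin{proof}
It is the space of maps from the reduced chain complex of the source to $C[n]$. By the Hurewicz and K\"unneth theorems, this complex has no homology below degree $n$, and its homology in degree $n$ is $\bigotimes A_i$.
\end{proof}

The identity of $A\otimes B$ corresponds to the cup product map. This map is induced by the morphism of complexes $A[p]\otimes^LB[q]\to(A\otimes B)[p+q]$, and is given on cocycles by the Alexander--Whitney formula; compare \cite{Breen}.

\subsection{General hypersurfaces}\label{sec:bertini}
Let $F$ be infinite, $W$ a quasi-projective $F$-scheme, and $s\ge1$. Call a line bundle $A$ on $W$ \emph{$s$-very ample} if it has a finite-dimensional space of sections $V$ with two properties: $V$ defines an immersion, and $V\otimes\bar F$ surjects onto $H^0(\xi,A)$ for each subscheme $\xi\subset W_{\bar F}$ of length at most $s+1$. General sections are always taken in such a $V$.

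Forms of degree $s$ interpolate on subschemes of length $s+1$. So $H^{\otimes s}\otimes M$ is $s$-very ample if $H$ is very ample and $M$ is globally generated. Hence every line bundle is a ratio of two $s$-very ample ones. On a disjoint union, the property can be checked on each part.

The zero scheme $W_v$ of a general section $v$ is a Cartier divisor. It meets any given subvariety properly, and it is smooth wherever $W$ is smooth \cite[\S I.6]{Jouanolou}. We need two relative statements. The first is the slicing argument of \cite{KreschVistoli}.

\begin{lemma}\label{lem:bertini}
Let $g\colon W\to X$ be projective, with $X$ a variety of dimension $m$, and let $v$ be a general section of an $s$-very ample line bundle.
\begin{enumerate}
\item If $s\ge m$ and the fibers of $g$ have dimension at most $e$, where $e\ge1$, then those of $W_v\to X$ have dimension at most $e-1$.
\item The set of points of $W_v$ at which $g$ is smooth but $g|_{W_v}$ is not has dimension at most $m-1$.
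\end{enumerate}
\end{lemma}
\begin{proof}
We count over $\bar F$. For a given $x\in X$, vanishing on an $e$-dimensional component of $g^{-1}(x)$ imposes at least $m+1$ conditions on $v$. Since $\dim X=m$, this proves (1).

Where $g$ is smooth of relative dimension $r$, the scheme $W$ has dimension $m+r$. A point lies in the set in (2) exactly when $v$ vanishes there to second order along the fiber. This imposes $r+1$ conditions.
\end{proof}

\section{The higher Heisenberg groups}\label{sec:heis}

\subsection{The construction}
For a pairing $\mu\colon M\otimes N\to C$ of abelian sheaves, let $H_\mu$ be $M\times N\times C$ with the law
\[
(a,b,t)(a',b',t')=(a+a',\,b+b',\,t+t'+\mu(a\otimes b')).
\]
This is the push-out of the group $H_{M,N}$ of \cite{AR16}. The construction is functorial, so it applies degree by degree to simplicial abelian sheaves. Take
\[
M=K(A,p-1),\qquad N=K(B,q-1),\qquad C=K(A\otimes B,p+q-2).
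\]
Let $\mu$ be $\epsilon$ times the Alexander--Whitney product of cocycles, where the sign $\epsilon$ depends only on $p,q$ and is fixed below. Set $H^{p,q}_{A,B}=H_\mu$.

\subsection{The gerbe of liftings}
\begin{proof}[Proof of Theorem \ref{thm:heis}]
Suppose first that $M,N,C$ are ordinary sheaves. An $r$-simplex of $BH_\mu$ is a triple $(a,b,t)$ of normalized $1$-cochains on $\Delta^r$ with $\delta a=0$, $\delta b=0$ and $\delta t=-\mu(a\cup b)$. Let $L$ be the contractible simplicial abelian group of normalized integral $1$-cochains. We have $BM=M\otimes K(\bbZ,1)$, and a cartesian square
\[
\begin{tikzcd}
BH_\mu\arrow[r,"-t"]\arrow[d] & C\otimes L\arrow[d,"\delta"]\\
BM\times BN\arrow[r,"\kappa"] & C\otimes K(\bbZ,2),
\end{tikzcd}
\qquad \kappa(a,b)=\mu(a\cup b).
\]
The square is natural. It therefore remains cartesian when we apply it degreewise to our simplicial $M,N,C$ and pass to diagonals. The right arrow is a surjection of simplicial abelian sheaves with contractible source. So $BH^{p,q}_{A,B}$ is the homotopy fiber of
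\[
\kappa\colon K(A,p)\times K(B,q)\too K(A\otimes B,p+q).
\]

The map $\kappa$ is bilinear, hence factors through the smash product. By Lemma \ref{lem:pairing} it corresponds to an endomorphism of $A\otimes B$. By naturality this is multiplication by an integer, which we compute for $A=B=\bbZ$. In that case $\kappa$ is $\epsilon$ times the tensor product of the maps
\[
K(\bbZ,p-1)\otimes K(\bbZ,q-1)\to K(\bbZ,p+q-2),\qquad K(\bbZ,1)\otimes K(\bbZ,1)\to K(\bbZ,2).
\]
Both are weak equivalences by the Eilenberg--Zilber theorem, so the integer is $\pm1$. We choose $\epsilon$ to make it $1$. For $p=q=1$ this gives $\epsilon=1$, and (1) follows.

The stack of liftings of $(P,Q)$ is the homotopy fiber of $BH^{p,q}_{A,B}\to BM\times BN$ over $(P,Q)$. By the square, it is the gerbe $\kappa(P,Q)$. Since $\kappa$ is the cup product map, this proves (2).

Functoriality is clear. Coherent biadditivity holds because $\kappa$ comes from a morphism out of $A[p]\otimes^LB[q]$. The two bracketings of a triple product induce the same homomorphism in Lemma \ref{lem:pairing}. So do the two orders of a double product, once the bands are identified by $a\otimes b\mapsto(-1)^{pq}b\otimes a$. The lemma then supplies the homotopies and all their coherences, uniquely. Finally, $X/U\wedge X/V\simeq X/(U\cup V)$, which gives the assertion on trivializations.
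\end{proof}

\section{Examples and relations with earlier work}\label{sec:ex}

\subsection{Categories of cycles}
Franke \cite{Franke} constructed Chow categories from the last terms of the Gersten complex. Higher gerbes attached to cycles are considered by Tsemo \cite{Tsemo} and in the last section of \cite{AR16}. The sequel \cite{AR21} proves biadditivity for $p=q=1$ and recovers the Deligne pairing from the Heisenberg gerbe. It singles out products of $\cK_2$-gerbes as a further problem.

\subsection{The theorem of Koll\'ar and Voisin}
The closest precedent for Theorem \ref{thm:main} is \cite[Theorem 1.6]{KV}. It states that every Chow class on a smooth projective variety in characteristic zero is a pushforward of an intersection of divisors under a flat morphism from a smooth projective scheme. Huang \cite{Huang} proves an analogue in algebraic cobordism. Slicing the flat morphism gives a cover in our sense, but of a degree that depends on the class.

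Likewise, the moving lemma of Friedlander and Lawson \cite{FL}, applied to $X\times\bbP^n$, represents Chow classes by cycles finite over $X$. These need not be smooth or flat, and their degree again depends on the class. The uniform bound and the equality of cycles in Theorem \ref{thm:main} are not contained in these results.

\subsection{A gerbe which is not a Heisenberg gerbe}
Question \ref{Q3} has no formal answer. Let $X$ be the affine plane with doubled origin $o_1,o_2$, a smooth non-separated scheme. By Theorem \ref{thm:heis}(3), the Heisenberg gerbe of two torsors, under any sheaves, is trivial on some open set $U$ containing $o_1$ and $o_2$.

On such a $U$, the divisor of a rational function on a curve has the same coefficient at $o_1$ and at $o_2$. Hence $[o_1]$ is nonzero in $CH^2(U)=H^2(U,\cK_2)$. So the corresponding $\cK_2$-gerbe is not a Heisenberg gerbe.

\subsection{Surfaces}\label{sec:surfaces}
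Let $X$ be a smooth complex projective surface with a very ample divisor $H$, and let $\alpha$ be a zero-cycle. We show that a double cover represents the class of $\alpha$.

Choose a smooth curve $A\supset|\alpha|$, and a reduced effective divisor $\Gamma$ on $A$ linearly equivalent to $\alpha+jH|_A$ for some $j$. Choose a smooth curve $B\supset\Gamma$ transverse to $A$. For $k\gg0$ there are sections $u$ of $\cO_A(kH)$ and $u'$ of $\cO_B(kH)$ with simple zeros, none on $A\cap B$, such that $u'=u$ on $\Gamma$ and $u'=-u$ on the rest of $A\cap B$.

The squares of $u$ and $u'$ glue to a section on $A\cup B$. A general extension $s$ of it to $X$ has smooth zero scheme. Outside $A\cup B$ this is Bertini's theorem, and at the zeros of $u$ and $u'$ the normal derivative of $s$ is nonzero. On the double cover $f\colon Y=\{z^2=s\}\to X$, let $D$ be the curve $z=u$ over $A$, and $D'$ the curve $z=u'$ over $B$. Then $f_*(D\cdot D')=\Gamma$, so
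\[
f_*\bigl(D\cdot(D'-jf^*H)\bigr)=\alpha\quad\text{in }CH^2(X).
\]
Degree one does not suffice in general, as a point on a very general quartic surface shows.

\subsection{Grassmannians and the lower bound}
We combine a Steenrod operation with the Galois closure method of Berstein and Edmonds \cite{BE}. Here $H^*$ is singular cohomology with coefficients in $\bbF_\ell$. A class is \emph{decomposable} if it is a sum of products of two classes of positive degree.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $X$ be a smooth complete intersection of dimension $m$ in the Grassmannian $\mathrm{Gr}(m,2m)$. Let $\alpha=c_n$ be the Chern class of the tautological bundle, and put $k=n+\ell-1$. Since $2k<m$, the Lefschetz theorem identifies $H^*(X)$ with $\bbF_\ell[c_1,c_2,\dots]$ in degrees at most $2k$.

Let $M_{a,j}$ be the monomial symmetric function of type $(a,1^j)$ in the Chern roots. The first Steenrod power of $\alpha$ is $\mathcal P^1\alpha=M_{\ell,n-1}$. For $a\ge2$ and $j\ge1$ we have $M_{a,0}\,c_j=M_{a,j}+M_{a+1,j-1}$. Together with Newton's formula this gives
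\[
\mathcal P^1\alpha\equiv\pm M_{k,0}\equiv\pm k\,c_k\quad\text{modulo decomposables.}
\]
As $\ell\nmid k$, the class $\mathcal P^1\alpha$ is not decomposable.

Suppose that $f$ is as in the theorem, with degree $d<\ell$. Let $\pi\colon\tilde X\to X$ be the normalization in the compositum of the Galois closures of the function fields of the reduced components of $Y$. Its group $G$ has order prime to $\ell$, so $\pi^*$ identifies $H^*(X)$ with $H^*(\tilde X)^G$.

List the $X$-morphisms $\sigma_1,\dots,\sigma_d\colon\tilde X\to Y$ which factor through the reduced components, each repeated according to the multiplicity of its image. For $y\in H^*(Y)$ put $\tau(y)=\sum_i\sigma_i^*y\in H^*(X)$. This map commutes with $\mathcal P^1$. Since $\sum_i\sigma_{i*}[\tilde X]=|G|\,[Y]$, the projection formula gives $\tau(y)\cap[X]=f_*(y\cap[Y])$. Thus $\alpha=\tau(x_1\cdots x_n)$, where $x_i=c_1(L_i)$.

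For classes $y_0,\dots,y_d$ of positive even degree, we have the identity of Frobenius
\[
\sum_{w\in S_{d+1}}\operatorname{sgn}(w)\prod_{\text{cycles }\gamma\text{ of }w}\tau\Bigl(\prod_{j\in\gamma}y_j\Bigr)=0.
\]
Indeed, the left side is the sum of the products $\prod_j\sigma_{i_j}^*y_j$ over pairwise distinct indices $i_0,\dots,i_d$ in $\{1,\dots,d\}$, and no such tuples exist. The $(d+1)$-cycles contribute $\pm d!\,\tau(y_0\cdots y_d)$. So $\tau(y_0\cdots y_d)$ is decomposable.

Now $\mathcal P^1(x_1\cdots x_n)$ is a sum of monomials of degree $k\ge d+1$ in the $x_i$. Therefore $\mathcal P^1\alpha$ is decomposable, a contradiction.
\end{proof}

\section{Algebraic cycles of any codimension}\label{sec:cycles}

In this section $X$ is a smooth variety over any field $F$.

\subsection{The Gersten complex}
Let $G_n^X$ be the complex whose term in degree $j$ is $\bigoplus_{x\in X^{(j)}}i_{x*}K_{n-j}(F(x))$. We use the following facts from \cite[\S7]{Quillen} and \cite[\S\S7--8]{Gillet}.
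\begin{enumerate}
\item[(G1)] The complex $G_n^X$ is a flasque resolution of $\cK_n$, compatible with flat pullback between smooth varieties. Its last differential is, up to sign, the divisor map.
\item[(G2)] The products in the K-theory of the residue fields make $G_*^X$ a complex of graded $\cK_*$-modules.
\item[(G3)] For a finite morphism $f\colon Y\to X$ of smooth varieties with $e=\dim X-\dim Y$, the transfers define a $\cK_*$-linear map of complexes $f_*G^Y_n[-e]\to G^X_{n+e}$. On cycles it is the pushforward.
\end{enumerate}
The signs involved in (G2) and (G3) depend only on the degrees.

If $Z\subset X$ is closed of codimension at least $n$, then by (G1)
\begin{equation}\label{eq:purity}
H^i_Z(X,\cK_n)=0\quad(i<n),\qquad H^n_Z(X,\cK_n)=\{\alpha\in Z^n(X):|\alpha|\subset Z\}.
\end{equation}
Let $\cl(\alpha)$ be the class corresponding to $\epsilon_n\alpha$. We choose the sign $\epsilon_1$ so that $\cl(D)$ is the class of $\cO_D$. The other signs are fixed in the next proof. The lemma is the version with supports of Grayson's theorem \cite{Grayson}; see also \cite[\S8]{Gillet}.

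\begin{lemma}\label{lem:product}
If $\alpha$ and $\beta$ meet properly, then $\cl(\alpha)\cup\cl(\beta)=\cl(\alpha\cdot\beta)$ in cohomology with support in $|\alpha|\cap|\beta|$.
\end{lemma}
\begin{proof}
By \eqref{eq:purity}, such identities can be checked locally.

Suppose first that $\alpha=\dv(t)$ and $\beta=\sum n_x[x]\in Z^q(X)$. Up to sign, $\cl(\alpha)$ is the boundary of the section $t$ of $\cK_1$ over $X-|\alpha|$. So $\cl(\alpha)\cup\cl(\beta)$ is, up to sign, the boundary of $t\cup\cl(\beta)$. By (G2), the class $t\cup\cl(\beta)$ is represented by $\pm(t|_x^{n_x})_x$, whose Gersten differential is $\pm\alpha\cdot\beta$. All these signs depend only on $q$. We choose $\epsilon_{q+1}$ recursively so that the lemma holds whenever $\alpha$ is a divisor.

Next let $i\colon X'\to X$ be a smooth divisor meeting a cycle $\gamma$ properly. By (G3) and the first case,
\[
i_*i^*\cl(\gamma)=\pm\cl(X')\cup\cl(\gamma)=\pm\cl(X'\cdot\gamma).
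\]
Hence $i^*\cl(\gamma)=\pm\cl(i^*\gamma)$, with a sign depending only on the codimension of $\gamma$. Testing on transverse intersections of divisors shows that the sign is $+$. By iteration, the same formula holds for any smooth subvariety meeting $\gamma$ properly, since locally it is reached by a chain of smooth divisors.

Finally, we may assume that $\alpha$ is a subvariety. Near its generic point it is a proper intersection of divisors. The first case and (G1) then give $\mathrm{pr}_1^*\cl(\alpha)\cup\mathrm{pr}_2^*\cl(\beta)=\cl(\alpha\times\beta)$ on $X\times X$. Restrict this identity to the diagonal.
\end{proof}

\subsection{The Gersten gerbe}
By (G1), the simplicial abelian group attached to the complex $\Gamma(X,G_n^X)[n]$ is a model for $\Ger^n_X(\cK_n)$. Its group of vertices is $Z^n(X)$. We define $\cC_\alpha$ to be the vertex $\epsilon_n\alpha$. For $n=2$ this is the Gersten gerbe of \cite{AR16}, up to the sign used to identify the band.

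\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Part (1) is immediate from the definition and (G1).

For (2), put $Z=\bigcap|\alpha_i|$ and let $n$ be the sum of the codimensions. Both gerbes are trivialized outside $Z$, the second by Theorem \ref{thm:heis}(3). By \eqref{eq:support} and \eqref{eq:purity}, the space of gerbes trivialized outside $Z$ is discrete. By Lemma \ref{lem:product}, our two gerbes lie in the same component. So the space of paths between them is contractible.

For (3), the ring $\cK_*$ is graded commutative. Hence $\bigoplus_n\cK_n[n]$, with zero differential, is a sheaf of commutative differential graded algebras, further graded by $n$. Derived global sections and connective covers are lax symmetric monoidal functors, so they produce a graded $E_\infty$-ring. Its product is the Heisenberg product by \S\ref{sec:heis}.

If $X$ is quasi-projective, Lemma \ref{lem:product} and the moving lemma identify $\pi_0$ with the Chow ring. In general, pull back to a torsor under a vector bundle on $X$ whose total space is affine \cite[Proposition 4.4]{Weibel}. This pullback respects both products and is bijective on Chow groups.
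\end{proof}

\subsection{Norms}
Let $f\colon Y\to X$ be a cover. By (G1) and (G3) there is a morphism $Rf_*\cK_n\to\cK_n$. It induces a map
\[
N_f\colon\Ger^n_Y(\cK_n)\to\Ger^n_X(\cK_n)\qquad\text{with}\qquad N_f\cC_\beta=\cC_{f_*\beta}.
\]
Its composite with $f_*\cK_n\to Rf_*\cK_n$ is the norm $N_{Y/X}$ occurring in $\mu_Y$.

\begin{proposition}\label{prop:norm}
If the divisors $D_1,\dots,D_n$ on $Y$ meet properly, there are canonical equivalences
\[
\cC_{f_*(D_1\cdots D_n)}\simeq N_f\,\cG_{\cO_{D_1},\dots,\cO_{D_n}}\simeq\mu_{Y*}\,\cG_{f_*\cO_{D_1},\dots,f_*\cO_{D_n}}.
\]
\end{proposition}
\begin{proof}
The first comes from Theorem \ref{thm:cycles}(2). Line bundles on semilocal rings are trivial, so $f_*\cO_{D_i}$ is a $T_Y$-torsor. It maps to $\cO_{D_i}$ under the map induced by $f_*\bbG_m\to Rf_*\bbG_m$. The transformation $f_*\to Rf_*$ respects cup products, which gives the second equivalence.
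\end{proof}

\section{Covers of bounded degree}\label{sec:covers}

Let $X$, $m$ and $n$ be as in Theorem \ref{thm:main}. We assume that $F$ is infinite until \S\ref{sec:end}.

A \emph{presentation} of $\gamma\in CH^n(X)$ consists of a projective morphism $g\colon W\to X$, with $W$ of pure dimension, and line bundles $L_1,\dots,L_k$ on $W$, where $k=\dim W-m+n$, such that
\[
\gamma=g_*\bigl(c_1(L_1)\cdots c_1(L_k)\cap[W]\bigr).
\]
Presentations of the same dimension can be added by disjoint union. If $k\ge1$, a presentation can be multiplied by any integer, by replacing $L_k$ with a power. We write $\Sigma(g)\subset W$ for the closed set where $g$ is not smooth.

The proof has three stages. We first make $\Sigma(g)$ small. We then cut $W$ down to dimension $m-1$, one less than we want, because general position bounds the length of the fibers in that dimension. A last blow-up restores the dimension $m$ and converts the bound on lengths into a bound on the degree.

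\subsection{Presentations with small critical locus}
\begin{lemma}\label{lem:start}
The group $CH^n(X)$ is generated by classes having a presentation with $W$ regular and integral.
\end{lemma}
\begin{proof}
Let $J$ be the subgroup they generate, and let $Z\subset X$ be a subvariety of codimension $n$. The $n$-th Chern class of the structure sheaf of $Z$ is $\pm(n-1)!\,[Z]$ \cite[\S15.3]{Fulton}. It is an integral polynomial in Segre classes of vector bundles. Each monomial in Segre classes has a presentation on a fiber product of projective bundles. Thus $(n-1)!\,[Z]\in J$.

For each prime $\ell$ invertible in $F$, Gabber's theorem gives a projective alteration $W\to Z$ of degree prime to $\ell$ with $W$ regular \cite[Theorem 2.1]{IT}. So the order of $[Z]$ modulo $J$ is prime to $\ell$. This order divides $(n-1)!$, hence equals $1$.
\end{proof}

The next lemma adapts a blow-up used in the proof of \cite[Theorem 1.8(i)]{KV}, in a form that can be iterated.

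\begin{lemma}\label{lem:blowup}
Suppose that $\gamma$ has a presentation $g\colon W\to X$ with $W$ regular and integral. Then it has another such presentation $g'\colon W'\to X$, with $\dim W'\ge2m$ and
\[
\codim\Sigma(g')\ge\codim\Sigma(g)+1.
\]
\end{lemma}
\begin{proof}
Write each $L_i$ as a ratio of very ample bundles. Use these, and a further very ample bundle, to embed $W$ over $X$ as a closed subscheme of $P=X\times\prod_j\bbP^{N_j}$. Then every $L_i$ extends to $P$. We may assume that $\dim P\ge2m$ and that $W$ has codimension $c\ge1$.

Let $\pi\colon W'\to P$ be the blow-up along $W$. It is regular and integral, and its exceptional divisor $E$ is a $\bbP^{c-1}$-bundle over $W$. We have $\pi_*(E\cdot(-E)^{c-1})=[W]$. By the projection formula, the $L_i$, the bundle $\cO(E)$ and $c-1$ copies of $\cO(-E)$ present $\gamma$.

Over $P-\Sigma(g)$, we have blown up a scheme smooth over $X$ along a subscheme smooth over $X$. The result is smooth over $X$. So $\Sigma(g')\subset\pi^{-1}(\Sigma(g))$. This set has dimension at most $\dim\Sigma(g)+c-1$, whereas $\dim W'=\dim W+c$.
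\end{proof}

\begin{proposition}\label{prop:critical}
Every $\gamma\in CH^n(X)$ has a presentation with $\dim W=2m$ and $\dim\Sigma(g)\le m-1$.
\end{proposition}
\begin{proof}
The classes with such a presentation form a subgroup, so we may start from a presentation as in Lemma \ref{lem:start}. Apply Lemma \ref{lem:blowup} $m+1$ times. Then $\dim W=m+r$ with $r\ge m$, and $\dim\Sigma(g)\le r-1$.

If $r>m$, write $L_1$ as a ratio of two very ample bundles. Replace $W$ by the disjoint union of a general divisor of each, absorbing the sign in $L_k$. By Lemma \ref{lem:bertini}(2), the new critical locus has dimension at most $\max(r-2,m-1)=r-2$. Repeat until $r=m$.
\end{proof}

\subsection{Fibers of bounded length}
Put $\lambda=m^m$ and $\Lambda=m^{m+1}$. The jet count below is an effective instance of Tougeron's principle that germs of infinite multiplicity have infinite codimension \cite{Tougeron}.

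\begin{proposition}\label{prop:length}
Every $\gamma\in CH^n(X)$ has a presentation $h\colon Z\to X$ in which $Z$ is smooth of pure dimension $m-1$, and $h$ is finite with all fibers of length at most $\Lambda$.
\end{proposition}
\begin{proof}
Take a presentation as in Proposition \ref{prop:critical}. It has $m+n$ line bundles. Put $s=\binom{\lambda+m}{m}$. Write each of the first $m+1$ bundles as a ratio of $s$-very ample bundles and expand. Take the disjoint union of the resulting copies of $W$, absorbing the signs in the last bundle; this is possible because $n\ge2$. We may thus assume that the first $m+1$ bundles are $s$-very ample.

Let $Z$ be the common zero scheme of general sections $v_0,\dots,v_m$ of these bundles. With the remaining $n-1$ bundles, it presents $\gamma$. It misses $\Sigma(g)$, so it lies in $W^\circ=W-\Sigma(g)$ and is smooth of pure dimension $m-1$. We bound its fibers over $\bar F$.

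The $(m+1)$-fold fiber power of $W^\circ$ over $X$ has dimension $m^2+2m$. Containing $m+1$ given distinct points imposes $(m+1)^2$ conditions on $(v_0,\dots,v_m)$. Since $(m+1)^2>m^2+2m$, each fiber of $h=g|_Z$ has at most $m$ points. In particular $h$ is finite.

It remains to show that each of these points has length at most $\lambda$ in its fiber. Fix $w\in W^\circ(\bar F)$ and local coordinates $t_1,\dots,t_m$ on the fiber of $g$ at $w$. Put
\[
R=\bar F[t_1,\dots,t_m]/(t_1,\dots,t_m)^{\lambda+1},
\]
and let $\fm$ be its maximal ideal. The ring $R$ has length $s$, so the jets of the sections fill $R^{m+1}$. Consider the closed cone
\[
B_w=\{(\phi_0,\dots,\phi_m)\in\fm^{\oplus(m+1)}:\dim R/(\phi_0,\dots,\phi_m)>\lambda\}.
\]
The tuples
\[
\phi_0=0,\qquad \phi_i=c_1t_i+c_2t_i^2+\dots+c_mt_i^m\quad(1\le i\le m)
\]
form a linear subspace of dimension $m$. If $c_j$ is the first nonzero coefficient, they generate the ideal $(t_1^j,\dots,t_m^j)$, whose colength is at most $j^m\le\lambda$. So this subspace meets $B_w$ only at the origin. Hence $B_w$ has codimension at least $m$ in $\fm^{\oplus(m+1)}$, and at least $2m+1$ in $R^{m+1}$.

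The sets $B_w$ form a closed subset of the bundle of relative jets, and $\dim W^\circ=2m$. So the jets of general sections avoid $B_w$ for every $w$. Thus, at each point of a fiber of $h$, the quotient of the local ring by the $(\lambda+1)$-st power of its maximal ideal has length at most $\lambda$. Two consecutive powers of that ideal, of exponent at most $\lambda+1$, must then coincide. By Nakayama's lemma they vanish, so the local ring itself has length at most $\lambda$.
\end{proof}

\subsection{The degree bound}
Put $\delta=m^{2m(m+3)}$.

\begin{proposition}\label{prop:degree}
Every $\gamma\in CH^n(X)$ has a presentation on a cover of degree at most $2\delta^{n-1}$.
\end{proposition}
\begin{proof}
Let $h\colon Z\to X$ be as in Proposition \ref{prop:length}, with line bundles $L_2,\dots,L_n$. We may assume that $Z$ is nonempty. Fix a very ample bundle $\cO_X(1)$.

\medskip\noindent\textit{Step 1: an embedding of bounded relative dimension.}
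Since $h$ is finite, $L_i\otimes h^*\cO_X(a)$ is very ample for $a\gg0$. Since $Z$ is smooth of dimension $m-1$, any $2m+1$ general sections of this bundle define a morphism $Z\to\bbP^{2m}$ which is unramified and injective on geometric points. Together with the proper map $h$, these morphisms give a closed immersion
\[
Z\hookrightarrow P=X\times(\bbP^{2m})^{n-1}
\]
along which each $L_i$ extends to $P$. Put $\rho=2m(n-1)$, so that $Z$ has codimension $\rho+1$. Write $\cO(1)$ for $\cO(1,\dots,1)$.

\medskip\noindent\textit{Step 2: equations of bounded relative degree.}
Use the Segre embedding $P\subset X\times\bbP^N$. Let $I$ be the ideal of $Z$ in $X\times\bbP^N$, and let $q$ be the projection to $X$. The map $q_*\cO(\Lambda-1)\to q_*(\cO(\Lambda-1)|_Z)$ is surjective. Indeed, it is surjective on each fiber by the bound on lengths, and Nakayama's lemma applies. Hence $R^1q_*I(\Lambda-1)=0$.

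For $i\ge2$, the sheaf $R^iq_*I(\Lambda-i)$ embeds in $R^iq_*\cO(\Lambda-i)=0$, because $Z$ is finite over $X$. So $I(\Lambda)$ is regular relative to $X$ in the sense of Castelnuovo and Mumford. It is therefore generated by its direct image \cite[\S8.1]{Quillen}. Consequently the ideal of $Z$ in $P$, twisted by $\cO_X(b_0)\boxtimes\cO(\Lambda)$, is globally generated for some $b_0$.

Let $\pi\colon\tilde P\to P$ be the blow-up along $Z$, with exceptional divisor $E$. Let $H$ be the pullback of $\cO_X(b_0+1)\boxtimes\cO(\Lambda+1)$. Then $\tilde P$ is smooth and $H-E$ is very ample. We have no control over $b_0$, but it will not affect the degree.

\medskip\noindent\textit{Step 3: the cover.}
The divisor $E$ is a $\bbP^\rho$-bundle over $Z$, and $Z$ is finite over $X$. So all fibers of $\tilde P\to X$ have dimension at most $\rho$. For $b\in\{m,m+1\}$, the class $b(H-E)$ is $m$-very ample. Let $Y_b$ be the intersection of $\rho$ general divisors in this class. It is smooth of pure dimension $m$, and finite over $X$ by Lemma \ref{lem:bertini}(1). It is therefore flat over $X$.

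The scheme $Z$ misses the generic fiber of $P\to X$. By B\'ezout's theorem on that fiber,
\[
\deg(Y_b/X)=\bigl(b(\Lambda+1)\bigr)^\rho\frac{\rho!}{((2m)!)^{n-1}}
\le\bigl((m+1)(\Lambda+1)(m-1)\bigr)^\rho\le m^{(m+3)\rho}=\delta^{n-1}.
\]

The class $H-E$ has degree one on the fibers of $E\to Z$, so $\pi_*(E\cdot[Y_b])=b^\rho[Z]$. Hence the bundles $\cO(E),L_2,\dots,L_n$ on $Y_b$ present $b^\rho\gamma$. Choose integers $u_m,u_{m+1}$ with
\[
u_m\,m^\rho+u_{m+1}(m+1)^\rho=1.
\]
On $Y=Y_m\sqcup Y_{m+1}$, let $L_1$ be the bundle equal to $\cO(u_bE)$ on $Y_b$. Then $L_1,\dots,L_n$ present $\gamma$.
\end{proof}

\subsection{From classes to cycles}\label{sec:end}
The induction below follows the argument that relates Gersten's conjecture to generation by complete intersections over a regular local ring; compare \cite{Levine}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that the class of $\alpha$ has a presentation on a cover. For $F$ infinite this is Proposition \ref{prop:degree}.

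If $F$ is finite, let $\ell$ be a prime and apply that proposition to the components of $X$ over the $\bbZ_\ell$-extension of $F$. The cover, the line bundles and the rational equivalence descend to a finite subextension $F'$. Composing with $X_{F'}\to X$ presents $[F':F]\,\alpha$ on a cover of $X$. Using two different primes $\ell$, we obtain a presentation of $\alpha$.

Let $f'\colon Y'\to X$ be this cover. Finite sets of points of $Y'$ lie in affine opens, so each line bundle has a rational section which generates it at any given finite set of points. We can therefore represent the $n$ bundles, one after another, by divisors $D'_1,\dots,D'_n$ meeting properly. Then, as cycles,
\[
\alpha-f'_*(D'_1\cdots D'_n)=\sum_i\dv_{V_i}(u_i),
\]
with distinct subvarieties $V_i$ of codimension $n-1$ and functions $u_i\in F(V_i)^\times$.

We now argue by induction on $n$. For $n=1$, the identity cover represents every cycle. So there are a cover $f''\colon Y''\to X$ and divisors meeting properly with
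\[
\sum_i[V_i]=f''_*(D''_1\cdots D''_{n-1}).
\]
Let $S\subset X$ consist of the generic points of the $V_i$ and the images of the generic points of all partial intersections of the $|D''_j|$. Every point of $S$ has codimension at most $n-1$. The $V_i$ thus define distinct maximal ideals of the semilocal ring of $X$ at $S$. By the Chinese remainder theorem, this ring has a unit $u$ with residue $u_i$ along each $V_i$.

Put $D''_n=\dv(f''^*u)$. Then $D''_1,\dots,D''_n$ meet properly. The projection formula for divisors of rational functions \cite[Proposition 1.4]{Fulton} gives the equality of cycles
\[
f''_*(D''_1\cdots D''_n)=\sum_i\dv_{V_i}(u_i).
\]
So $Y=Y'\sqcup Y''$ satisfies (1). If $F$ is infinite, its degree is at most $2\delta^{n-1}+3\delta^{n-2}\le3\delta^{n-1}$, which proves (2). Part (3) is Proposition \ref{prop:norm}, and the last assertion follows from Theorem \ref{thm:cycles}(1).
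\end{proof}

\begin{remark}\label{rem:char}
The hypothesis on the characteristic is used only in Lemma \ref{lem:start}. Suppose that $F$ has characteristic $p<n$, and let $e_j$ be the largest power of $p$ dividing $(j-1)!$. The proof of that lemma then shows that $e_n[Z]\in J$. The remaining arguments prove parts (1)--(3) of Theorem \ref{thm:main} for the cycle $e_2\cdots e_n\,\alpha$, with the same degree bound.
\end{remark}

\end{document}
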